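\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title[Families of stable curves]{The Charney--Lee category classifies\\ families of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\bMG}{\overline{\mathcal{M}}{}_{g,n}^{G}}
\newcommand{\cM}{\overline{M}_{g,n}}
\newcommand{\fB}{\mathfrak{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
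\newcommand{\T}{\mathcal{T}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Exit}{Exit}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\begin{abstract}
  The moduli stack of stable curves is known to have the homotopy
  type, and even the stratified homotopy type, of the Charney--Lee
  category of stable nodal surfaces.  We show that the category
  controls the stack much more closely.  Over any metrizable base, and
  equivariantly for any compact Lie group, continuous families of
  stable curves are classified up to fiberwise homeomorphism by their
  monodromy in this category, and every monodromy is realized by a
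  contractible space of families.  We deduce that the category models
  the moduli stack as a stratified orbispace, and we give an integral
  model for the coarse moduli space.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to upgrade a theorem of Ebert and Giansiracusa \cite{EG},
which identifies the homotopy type of the Deligne--Mumford
compactification, to an exact topological classification of families
of stable curves with symmetry.

Fix $g$ and $n$ with $2g-2+n>0$.  We write $\bM$ for the topological
stack underlying the moduli stack of stable complex curves of genus
$g$ with $n$ ordered marked points, $\cM$ for its coarse moduli space,
and $\Ho(\fX)$ for the homotopy type of a stack $\fX$.  The
Charney--Lee category $\CL=\CL_{g,n}$ has the stable nodal surfaces of
type $(g,n)$ as objects and the isotopy classes of degenerations as
morphisms.  All three are stratified by topological type.

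Charney and Lee \cite{CL} found, for $n=0$, a rational homology
equivalence between $B\CL$ and $\cM$.  Ebert and Giansiracusa proved
that $B\CL\simeq\Ho(\bM)$, compatibly with the strata, and Chen and
Looijenga \cite{ChL} gave another proof.  The strongest result known
to us is that of {\O}rsnes Jansen \cite{OJ}: the exit path
$\infty$-category of $\bM$ is $\CL^{\op}$.  These theorems leave two
matters open.  They classify families only up to deformation.  They
also treat the stack as a Borel construction, and so they describe
neither the loci of curves with automorphisms nor the integral
homotopy type of $\cM$.

A continuous family of stable curves over a space $X$ has a
\emph{monodromy}, which consists of:
\begin{itemize}
\item a stable nodal surface $S_x$ for each $x\in X$,
\item a morphism $c_{yx}\colon S_y\to S_x$ of $\CL$ for all $y$ near
  $x$, subject to a cocycle condition.
\end{itemize}
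Such data make sense without a family, and also in the presence of a
group action; see Section \ref{category}.  We allow group elements to
permute the marked points and to act antiholomorphically.  Call a
monodromy \emph{tame} if, for each $k$, the closed set of points $x$
where $S_x$ has at least $k$ nodes is a countable intersection of open
sets.  This always holds if $X$ is metrizable or a CW complex.  Our
main result is the following.

\begin{theorem}\label{main}
  Let a compact Lie group $G$ act on a paracompact Hausdorff space
  $X$.
  \begin{enumerate}
  \item A $G$-monodromy over $X$ is realized by a $G$-family of stable
    curves if and only if it is tame.
  \item If it is tame, then every equivariant realization over a
    closed invariant subspace extends to $X$, and the space of
    equivariant realizations is contractible.
  \item Every isomorphism between the monodromies of two $G$-families
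    is induced by an equivariant fiberwise homeomorphism.
  \end{enumerate}
  In particular, over a metrizable space or a CW complex, monodromy is
  a bijection from $G$-families up to equivariant fiberwise
  homeomorphism to $G$-monodromies up to isomorphism.
\end{theorem}

No condition is imposed on the way a family meets the boundary of
moduli space.  When $X$ is a point, part (1) is Kerckhoff's solution
of the Nielsen realization problem \cite{Ker}.  For bases of real
dimension two, classifications by monodromy go back to Kas \cite{Kas}
and Matsumoto \cite{Mat} for Lefschetz fibrations, and to Matsumoto
and Montesinos \cite{MM} for degenerations over a disc.

For a finite group $G$, let $\bMG$ be the stack of stable curves with
an action of $G$.  Let $\CL^G$ be the category of stable surfaces with
an action of $G$ by mapping classes, and of equivariant morphisms of
$\CL$.  Write $\cS$ for the $\infty$-category of spaces and $\Cons$
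for the $\infty$-category of sheaves of spaces that are locally
constant on each stratum.

\begin{theorem}\label{fixed}
  For every finite group $G$ there are equivalences
  \[
  \Ho(\bMG)\simeq B\CL^G,\qquad
  \Cons(\bMG)\simeq\Fun\bigl((\CL^G)^{\op},\cS\bigr).
  \]
  They are natural in $G$, and they hold over every locally closed
  union of strata.
\end{theorem}

The trivial group gives back the theorems of \cite{EG} and \cite{OJ}.
Antiholomorphic actions of $\Z/2$ give a model for the moduli stack of
real stable curves.  Actions that preserve the orientation and each
marked point give
\begin{equation}\label{global}
  \Ho\bigl(\Map(BG,\bM)\bigr)\simeq B\Fun(G,\CL).
\end{equation}
Thus the orbispace of $\bM$, in the sense of Gepner and Henriques
\cite{GH}, is the one that Schwede \cite{Sch} attaches to the category
$\CL$.

This determines the coarse moduli space.  Let $\cO_{g,n}$ be the
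category of pairs $(S,H)$, with $H$ a finite subgroup of
$\Aut_{\CL}(S)$, in which a morphism $(S,H)\to(T,K)$ is a coset
$K\alpha\subset\Hom_{\CL}(S,T)$ such that $\alpha H\subset K\alpha$.
It contains $\CL$ as the pairs with $H=1$.

\begin{theorem}\label{coarse}
  There is a homotopy equivalence $\cM\simeq B\cO_{g,n}$, valid over
  every locally closed union of strata, under which the projection
  $\Ho(\bM)\to\cM$ becomes the inclusion $B\CL\to B\cO_{g,n}$.  This
  map is an isomorphism on mod $p$ homology if and only if $g=0$ or
  $p>2g+1$.
\end{theorem}

As in \cite{EG}, the comparison theorem of \'etale homotopy theory
\cite[Theorem 8.4]{Fr} has an arithmetic consequence.  For smooth
curves with symmetries, see Frediani and Neumann \cite{FN}.

\begin{corollary}
  After profinite completion, the \'etale homotopy type of
  $\cM\otimes\overline{\Q}$ agrees with $B\cO_{g,n}$, and that of the
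  stack of stable pointed curves over $\overline{\Q}$ with an action
  of a finite group $G$ agrees with $B\Fun(G,\CL)$.
\end{corollary}

Like \cite{EG}, we work with the Bers atlas.  The new point is that,
once the monodromy is fixed, choosing the complex structures becomes a
convex problem, even across changes of topological type.  Locally it
is convex in Fenchel--Nielsen coordinates.  To make a solution
equivariant we average it in the Weil--Petersson metric, following the
idea of Wolpert's solution of the Nielsen problem \cite{Wo1}.

\section{The Charney--Lee category and monodromy}\label{category}

For a stable surface $S$, let $S^\circ$ be the complement of the nodes
and marked points.  A degeneration $S\to T$ collapses a possibly empty
multicurve in $S^\circ$ to nodes, is an orientation-preserving
homeomorphism elsewhere, and respects the marked points.  Isotopies
are taken through degenerations.  We obtain a larger category
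$\CL^{\pm}$ by allowing degenerations to permute the marked points and
to reverse the orientation of all components at once.  Unless we say
otherwise, morphisms belong to $\CL$.

Fix a smooth surface $\Sigma$ of type $(g,n)$, with mapping class
group $\Gamma$.  For a multicurve $\sigma$ on $\Sigma$, let
$\Delta_\sigma\cong\Z^\sigma$ be the group generated by the Dehn
twists about its components.  We use the following standard facts
(see \cite[\S\S2, 4]{EG} and \cite[Chapters 1 and 3]{FM}).
\begin{enumerate}
\item[(C1)] The group $\Gamma$ acts transitively on $\Hom(\Sigma,S)$.
  If $q\colon\Sigma\to S$ collapses $\sigma$, then its stabilizer is
  $\Delta_\sigma$, and $q$ factors through any morphism that collapses
  a subset of $\sigma$.
\item[(C2)] If $\alpha\gamma=\beta\gamma$ then $\alpha=\beta$.
\item[(C3)] A morphism $\alpha\colon S\to T$ of $\CL^\pm$ is
  determined by the homotopy class of
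  $\alpha^{-1}\colon T^\circ\to S^\circ$.
\end{enumerate}
By (C1), given $\alpha\colon S'\to S$ and $q\colon\Sigma\to S$, there
is a $q'$ with $\alpha q'=q$.  If $q$ and $q'$ collapse $\sigma$ and
$\sigma'$, then the automorphisms $\beta$ of $S'$ with
$\alpha\beta=\alpha$ form the \emph{torsion-free} group
$\Delta_\sigma/\Delta_{\sigma'}$.  A morphism between surfaces with
equally many nodes is invertible.

A \emph{monodromy} $P$ over a space $X$ assigns to each $x\in X$ a
stable surface $S_x$, an open neighborhood $U_x$, and morphisms
$c_{yx}\colon S_y\to S_x$ for $y\in U_x$.  We require that $c_{xx}=1$
and that, for each $y\in U_x$,
\begin{equation}\label{cocycle}
  c_{zx}=c_{yx}\,c_{zy}\qquad\text{for all $z$ near $y$.}
\end{equation}
Only the germs matter: an isomorphism $P\to P'$ is a collection of
isomorphisms $\phi_x\colon S_x\to S'_x$ with
$\phi_xc_{yx}=c'_{yx}\phi_y$ for $y$ near $x$.  Monodromies pull back
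along continuous maps.

If $G$ acts on $X$, then a \emph{$G$-monodromy} has in addition
isomorphisms $h_x\colon S_x\to S_{hx}$ in $\CL^\pm$, for $h\in G$,
such that $(hk)_x=h_{kx}k_x$ and
\begin{equation}\label{equiv}
  c_{ky,hx}\,k_y=h_x\,c_{yx}\qquad\text{for all $(k,y)$ near $(h,x)$.}
\end{equation}
Isomorphisms of $G$-monodromies are required to commute with the
$h_x$.

\begin{remark}
  For each $T$, the sets $\Hom(S_x,T)$ are the stalks of a sheaf on
  $X$, whose local sections are $y\mapsto\alpha c_{yx}$.  So a
  monodromy is a concrete form of a sheaf with representable stalks in
  the sense of Weiss \cite{We}, who showed that the classifying space
  of a category classifies such sheaves up to concordance.
\end{remark}

\section{The Bers atlas and the Weil--Petersson metric}\label{atlas}

Let $\fB(S)$ be the set of isomorphism classes $[F,\phi]$ of stable
curves $F$ with a marking $\phi\in\Hom_{\CL}(F,S)$.  Marked curves
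have no nontrivial automorphisms.  The points where $\phi$ is
invertible form the Teichm\"uller space $\T(S)\subset\fB(S)$.  A
morphism $\alpha\colon S\to T$ of $\CL^\pm$ induces
$\alpha_*\colon\fB(S)\to\fB(T)$ by composition, where $F$ is
conjugated and relabeled if necessary.  The following facts are due to
Bers \cite{Bers}; see also \cite[\S3]{EG}, and \cite{HK} for detailed
proofs.
\begin{enumerate}
\item[(B1)] Each $\fB(S)$ is a manifold with a tautological family of
  stable curves.  The maps $\alpha_*$ are local homeomorphisms
  compatible with these families.
\item[(B2)] The maps $\fB(S)\to\bM$ form an \'etale atlas.  The fiber
  of $\fB(S)$ over a curve $F$ is $\Hom(F,S)$.
\end{enumerate}
A \emph{family} $E\to X$ is a map whose fibers are stable curves and
which is locally pulled back from the tautological families along
continuous maps.  In a \emph{$G$-family}, $G$ acts continuously on $E$
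over $X$, holomorphically or antiholomorphically on fibers, and
preserves the set of marked points.  A \emph{fiberwise homeomorphism}
of families is a homeomorphism over $X$ that preserves the
orientations and the marked sections.

The local lifts of a family to the atlas have a topological
description (compare \cite[\S5]{HK}).
\begin{enumerate}
\item[(B3)] Let $K\subset E_x^\circ$ be a compact subsurface that is a
  deformation retract.  Extend its inclusion to a map $K\times U\to E$
  over a neighborhood $U$ of $x$, avoiding nodes and marked points.
  For $y$ near $x$, the homotopy class of $K\to E_y^\circ$ does not
  depend on the extension, and it comes from a morphism
  $c_{yx}\colon E_y\to E_x$.  The unique germ of a lift to $\fB(S)$
  through $[E_x,\phi]$ is $y\mapsto[E_y,\phi c_{yx}]$.
\end{enumerate}
Uniqueness of lifts gives \eqref{cocycle}, so a family $E$ has a
monodromy $P_E$.  The description of $c_{yx}$ ignores the complex
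structures.  Hence a fiberwise homeomorphism induces an isomorphism of
monodromies, and a $G$-family has a $G$-monodromy.

Next let $\bT$ be the augmented Teichm\"uller space, whose points are
classes $[F,m]$ with $m\in\Hom(\Sigma,F)$.  Let $\T_\sigma$ be the
stratum where $m$ collapses $\sigma$.  We need three results, due
mainly to Masur, Wolpert and Yamada and collected in
\cite[\S\S2, 3, 5]{Wo2}.
\begin{enumerate}
\item[(W1)] With the Weil--Petersson metric $d$, which induces its
  usual topology, $\bT$ is a complete CAT(0) space.  The extended
  mapping class group acts on it by isometries.
\item[(W2)] For a simple closed curve $e$, the length function
  $\ell_e\colon\bT\to[0,\infty]$ is continuous and has convex sublevel
  sets.  On $\T_\sigma$ it vanishes exactly when $e\in\sigma$, and it
  is infinite exactly when $e$ crosses $\sigma$.
\item[(W3)] Let $\Pi$ be a pants decomposition.  The open set
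  $\bigcup_{\sigma\subset\Pi}\T_\sigma$ has Fenchel--Nielsen
  coordinates $\ell_e\geq0$ and $\theta_e\in\R$, for $e\in\Pi$, where
  $\theta_e$ is defined only if $\ell_e>0$.  Convergence to a point of
  $\T_\sigma$ means convergence of all $\ell_e$, and of the $\theta_e$
  with $e\notin\sigma$.  The Dehn twist about $e$ adds $1$ to
  $\theta_e$ and fixes the other coordinates.
\end{enumerate}

Suppose that $q\colon\Sigma\to S$ collapses $\sigma$.  It gives a
homeomorphism
\[
\iota_q\colon\T(S)\to\T_\sigma,\qquad[F,\phi]\mapsto[F,\phi^{-1}q].
\]
It also identifies $\fB(S)$ with the quotient of
$\bigcup_{\tau\subset\sigma}\T_\tau$ by $\Delta_\sigma$ \cite{HK}, the
point $[F,m]$ going to the $[F,\phi]$ with $\phi m=q$.  We give
$\fB(S)$ the quotient metric.  Since $\Delta_\sigma$ fixes $\T_\sigma$
pointwise, for any $\alpha\colon S'\to S$ and any $q'$ with
$\alpha q'=q$ we have
\begin{equation}\label{distance}
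  d(\alpha_*p',p)=d(\iota_{q'}p',\iota_qp)
  \qquad\text{for }p'\in\T(S'),\ p\in\T(S).
\end{equation}

\begin{lemma}\label{barycenter}
  Let $G$ be a compact group with its Haar probability measure.  Every
  continuous map $a\colon G\to\T(S)$ has a barycenter
  $\bary(a)\in\T(S)$.  It depends only on the distribution of $a$, it
  is the value of $a$ if $a$ is constant, and it is natural for
  isomorphisms in $\CL^\pm$.  For $\alpha\colon S'\to S$ and a
  continuous map $a'\colon G\to\T(S')$,
  \[
  d\bigl(\alpha_*\bary(a'),\bary(a)\bigr)
  \leq\int_Gd\bigl(\alpha_*a'(h),a(h)\bigr)\,dh.
  \]
\end{lemma}
\begin{proof}
  In a complete CAT(0) space, a compactly supported probability
  measure has a barycenter, the unique point minimizing the mean
  square distance.  It lies in every closed convex set containing the
  support.  The distance between the barycenters of two random points
  is at most their mean distance \cite[\S\S4, 6]{St}.

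  Let $b\in\bT$ be the barycenter of $\iota_qa$, and say
  $b\in\T_\tau$.  By (W2), $\ell_e(b)=0$ for $e\in\sigma$, so
  $\sigma\subset\tau$.  Also $\ell_{e'}(b)<\infty$ for every curve
  $e'$ disjoint from $\sigma$, because $\ell_{e'}$ is bounded on the
  compact image of $\iota_qa$.  A curve of $\tau\smallsetminus\sigma$
  would be crossed by such an $e'$.  Hence $\tau=\sigma$, and we may
  put $\bary(a)=\iota_q^{-1}b$.  Naturality and independence of $q$
  follow from (C1) and (W1), and the inequality follows from
  \eqref{distance}.
\end{proof}

\section{Realizations of a monodromy}

We now restate the problem of finding a family in terms of
Teichm\"uller spaces alone.  A \emph{realization} of a monodromy $P$
is a choice of points $f(x)\in\T(S_x)$ such that, for every $x$,
\[
(c_{yx})_*f(y)\longrightarrow f(x)\quad\text{in $\fB(S_x)$ as $y\to x$.}
\]
For a $G$-monodromy it is \emph{equivariant} if
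$f(hx)=(h_x)_*f(x)$.  The \emph{space of equivariant realizations} is
the simplicial set whose $k$-simplices are the equivariant
realizations of the pullback of $P$ to $X\times\Delta^k$.

\begin{proposition}\label{families}
  Equivariant realizations of $P$ correspond bijectively to
  isomorphism classes of pairs consisting of a $G$-family $E$ and an
  isomorphism $\phi\colon P_E\to P$.
\end{proposition}
\begin{proof}
  Given $(E,\phi)$, put $f(x)=[E_x,\phi_x]$.  This is a realization by
  (B3), and it is equivariant.

  Conversely, let $f$ be given, and choose representatives
  $f(x)=[E_x,\phi_x]$.  Define $u_x\colon U_x\to\fB(S_x)$ by
  $u_x(y)=(c_{yx})_*f(y)$.  By \eqref{cocycle} we have
  $u_x=(c_{yx})_*u_y$ near each $y\in U_x$, so $u_x$ is continuous.
  Since marked curves have no automorphisms, the pullback of the
  tautological family along $u_x$ has fiber canonically $E_y$ over
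  $y$.  The same identity and (B1) show that these pullbacks agree on
  overlaps.  They define a family $E$, and the $\phi_x$ form an
  isomorphism $P_E\to P$ by (B3).

  Equivariance of $f$ gives unique holomorphic or antiholomorphic maps
  $E_x\to E_{hx}$ in the classes $\phi_{hx}^{-1}h_x\phi_x$.  By
  \eqref{equiv}, $u_{hx}(ky)=(h_x)_*u_x(y)$ for $(k,y)$ near $(h,x)$.
  So these maps are locally pulled back from the lift of $(h_x)_*$ to
  the tautological families, and they define a continuous action.  The
  two constructions are mutually inverse.
\end{proof}

Theorem \ref{main} rests on two lemmas, which are proved in Sections
\ref{extension-section} and \ref{trivial-section}.  The first involves
no group.

\begin{lemma}\label{extension}
  Let $P$ be a tame monodromy over a paracompact Hausdorff space $X$.
  Then every realization over a closed subspace extends to $X$.
\end{lemma}

\begin{lemma}\label{trivial}
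  Let $G$ and $X$ be as in Theorem \ref{main}.  Let $E$ be a
  $G$-family over $X\times[0,1]$ in which the number of nodes of
  $E_{(x,s)}$ does not depend on $s$, and let $E_0$ be its restriction
  to $X\times\{0\}$.  Then there is an equivariant fiberwise
  homeomorphism $E\cong E_0\times[0,1]$ that is the identity on $E_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
  The curves with at least $k$ nodes form a closed subset of the
  metrizable space $\cM$.  Hence the monodromy of a family is tame.

  Now let $P$ be tame, and suppose that an equivariant realization is
  given over a closed invariant subspace $A$.  Extend it by Lemma
  \ref{extension} to a realization $f$ over $X$, not necessarily
  equivariant.  Define
  \[
  a_x\colon G\to\T(S_x),\qquad a_x(h)=(h_x)_*^{-1}f(hx).
  \]
  For $(k,y)$ near $(h,x)$, equation \eqref{equiv} gives
  \[
  (c_{yx})_*a_y(k)=(h_x)_*^{-1}(c_{ky,hx})_*f(ky),
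  \]
  and this tends to $a_x(h)$ as $(k,y)\to(h,x)$.  Taking $y=x$ shows
  that $a_x$ is continuous.  As $G$ is compact, it also follows that
  $(c_{yx})_*a_y\to a_x$ uniformly on $G$ as $y\to x$.  By Lemma
  \ref{barycenter}, $\bar f(x)=\bary(a_x)$ is therefore a realization.
  It is equivariant, because $a_{kx}(h)=(k_x)_*a_x(hk)$ and Haar
  measure is right invariant.  It agrees with $f$ on $A$, where each
  $a_x$ is constant.

  This proves the extension property.  The case $A=\emptyset$,
  together with Proposition \ref{families}, gives (1).  The pairs
  $(X\times\Delta^k,X\times\partial\Delta^k)$ show that the space of
  equivariant realizations is a contractible Kan complex, which
  completes (2).

  For (3), let $\phi\colon P_{E'}\to P_E$ be an isomorphism.  Then
  $(E,1)$ and $(E',\phi)$ are two equivariant realizations of $P_E$.
  By (2) they are the ends of an equivariant realization over
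  $X\times[0,1]$, and Lemma \ref{trivial} trivializes the
  corresponding family.  The trivialization induces an automorphism
  $\psi$ of the pullback of $P_E$ to $X\times[0,1]$.  The transition
  morphisms of this pullback along $\{x\}\times[0,1]$ are identities,
  so $\psi_{(x,s)}$ is locally constant in $s$.  It is the identity
  for $s=0$, and hence for $s=1$.  This says that the homeomorphism
  $E'\to E$ obtained at $s=1$ induces $\phi$.
\end{proof}

\begin{remark}
  Tameness is a real restriction: on the ordinal space $[0,\omega_1]$
  there is a monodromy with nodes only over $\omega_1$, and it is not
  tame.  Compactness of $G$ cannot be dropped, as one sees by letting
  $\Z$ act on $\Sigma$ by a Dehn twist.  Nor can stability, since
  oriented sphere bundles have trivial monodromy.  The theorem
  concerns continuous families of complex curves; we claim nothing
  about holomorphic dependence on the base.
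\end{remark}

\section{An extension property of realizations}\label{extension-section}

This section proves Lemma \ref{extension}.  We first show that,
locally on $X$, a realization amounts to a list of length functions
and of sections of affine line bundles.

Fix $x\in X$ and a closed neighborhood $U\subset U_x$ of $x$.  Choose
$q\colon\Sigma\to S_x$, collapsing $\sigma$, and a pants decomposition
$\Pi\supset\sigma$.  For $y\in U$ put
\[
Q_y=\{q'\in\Hom(\Sigma,S_y):c_{yx}q'=q\}.
\]
By (C1), $Q_y$ is a single $\Delta_\sigma$-orbit.  All its elements
collapse the same multicurve $\sigma_y\subset\sigma$ and have
stabilizer $\Delta_{\sigma_y}$.  For $z$ near $y$, composition with
$c_{zy}$ is an equivariant surjection $Q_z\to Q_y$, by
\eqref{cocycle}, and so $\sigma_z\subset\sigma_y$.  Thus for $e\in\Pi$
the set
\[
Z_e=\{y\in U:e\in\sigma_y\}
\]
is closed.  It is empty if $e\notin\sigma$.

\begin{lemma}\label{zero-set}
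  The space $U\smallsetminus Z_e$ is paracompact, and $Z_e$ is the
  zero set of a continuous function $\zeta_e\colon U\to[0,1]$.
\end{lemma}
\begin{proof}
  By tameness, the set $W_k\subset U$ of points with exactly $k$ nodes
  is a countable union of closed sets.  On $W_k$ the multicurve
  $\sigma_y$ is locally constant, so $W_k\smallsetminus Z_e$ is closed
  in $W_k$.  Hence $U\smallsetminus Z_e$ is a countable union of
  closed subsets of the paracompact space $U$.  Both assertions are
  standard consequences of this.
\end{proof}

For $D\in\Delta_\sigma$, let $m_e(D)\in\Z$ be the amount that $D$ adds
to $\theta_e$.  For $y\in U\smallsetminus Z_e$, set
\[
L_e(y)=\{\theta\colon Q_y\to\R\ :\ \theta(q'D)=\theta(q')+m_e(D)
\text{ for all $q'$, $D$}\}.
\]
The homomorphism $m_e$ vanishes on $\Delta_{\sigma_y}$, so $\R$ acts
simply transitively on $L_e(y)$ by adding constants.  For $z$ near
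$y$, the map $Q_z\to Q_y$ induces an isomorphism $L_e(y)\cong L_e(z)$.
By \eqref{cocycle} these local trivializations have locally constant
transition functions.  They make $L_e$ a principal $\R$-bundle over
$U\smallsetminus Z_e$.

A point $p\in\T(S_y)$ has lengths $\ell_e(\iota_{q'}p)$, which do not
depend on $q'\in Q_y$, and twists $q'\mapsto\theta_e(\iota_{q'}p)$,
which belong to $L_e(y)$.  By (W3) these define a bijection
\[
\T(S_y)\cong\prod_{e\in\Pi\smallsetminus\sigma_y}\R_{>0}\times L_e(y).
\]
So a choice of points $f(y)\in\T(S_y)$, for $y$ in a subspace
$Y\subset U$, is the same as a function $\ell_e\colon Y\to[0,\infty)$
with zero set $Y\cap Z_e$ and a section $\theta_e$ of $L_e$ over
$Y\smallsetminus Z_e$, for each $e\in\Pi$.

\begin{lemma}\label{coordinates}
  Such an $f$ is a realization over $Y$ if and only if all the
  $\ell_e$ and $\theta_e$ are continuous.
\end{lemma}
\begin{proof}
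  Fix $y\in Y$ and $q'\in Q_y$.  For $z$ near $y$ choose $q_z\in Q_z$
  with $c_{zy}q_z=q'$.  By \eqref{distance}, $(c_{zy})_*f(z)$ tends to
  $f(y)$ if and only if $\iota_{q_z}f(z)$ tends to $\iota_{q'}f(y)$ in
  $\bT$.  By (W3) this means convergence of all the lengths, and of
  the numbers $\theta_e(\iota_{q_z}f(z))$ for $e\notin\sigma_y$.
  These numbers are the values of the section $\theta_e$ in the
  trivialization of $L_e$ given by $y$ and $q'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{extension}]
  First consider a realization over a closed subset $A$ of $U$.  By
  Lemma \ref{coordinates} it suffices to extend each $\ell_e$ and each
  $\theta_e$ separately.

  A principal $\R$-bundle over a paracompact space is trivial.  So
  $\theta_e$ extends from $A\smallsetminus Z_e$ to
  $U\smallsetminus Z_e$ by Lemma \ref{zero-set} and Tietze's theorem.
  Extend $\ell_e$ by zero over $Z_e$, and then to a continuous
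  function $\ell\colon U\to[0,\infty)$.  The sets
  $A\smallsetminus Z_e$ and $\ell^{-1}(0)\smallsetminus Z_e$ are
  disjoint and closed in $U\smallsetminus Z_e$.  Choose a continuous
  $u\colon U\smallsetminus Z_e\to[0,1]$ equal to $0$ on the first and
  to $1$ on the second.  The function $u\zeta_e$ extends continuously
  by zero over $Z_e$, and $\ell+u\zeta_e$ is an extension of $\ell_e$
  with zero set exactly $Z_e$.

  For the general case, choose a well-ordered, locally finite cover of
  $X$ by closed sets $U_i$, each contained in a set $U$ as above.
  Realizations glue along locally finite closed covers.  Given a
  realization over the closed set $A\cup\bigcup_{j<i}U_j$, the local
  case extends it over $U_i$.  Transfinite induction finishes the
  proof.
\end{proof}

\section{Proof of Lemma \ref{trivial}}\label{trivial-section}

We begin by recalling the plumbing model, in equivariant form.  For
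$|t|<1$ let
\[
N_t=\{(z,w)\in\C^2:|z|\leq1,\ |w|\leq1,\ zw=t\}.
\]
Let $F$ be a stable curve with $m$ nodes, and let $H$ be a finite
group of holomorphic and antiholomorphic automorphisms preserving the
set of marked points.  Take a Kuranishi family of the normalization of
$F$, with the branches at the nodes as extra marked points, over a
ball $B$ on which $H$ acts linearly.  Choose fiberwise holomorphic
coordinates centered at the branches, whose closed unit discs are
disjoint and miss the original marked points.  By averaging over
stabilizers, we may assume that $H$ permutes these coordinates up to
rotations and complex conjugation.  For small $t\in\C^m$, replace the
two discs at each node $e$ by the neck $N_{t_e}$.  The result is a
Kuranishi family of $F$ \cite[Chapter XI]{ACG}.  It is thus
$H$-equivariantly isomorphic to the tautological family near
$[F,1]\in\fB(F)$.

The complements of the open discs form a bundle of compact surfaces
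over $B$.  Choose an $H$-invariant connection that preserves the
marked points and the boundary parametrizations, and transport along
rays.  This trivializes the bundle equivariantly.  Topologically,
then, the fiber over $(b,t)$ is
\begin{equation}\label{model}
  F_0\cup\bigcup_eN_{t_e},
\end{equation}
where $F_0$ is a fixed compact $H$-surface.  The group permutes the
necks by maps composed of rotations of $z$ and $w$, the exchange of
$z$ and $w$, and conjugation.

\begin{proof}[Proof of Lemma \ref{trivial}]
  We first trivialize $E$ in the direction of the interval near a
  point $(x,s_0)$.  By the slice theorem it is enough to do so
  $G_x$-equivariantly over $V\times J$, where $V$ is a small slice at
  $x$ and $J$ is a small interval around $s_0$.  The group $G_x$ acts
  on $F=E_{(x,s_0)}$ through a finite group.  By \eqref{equiv} and the
  compactness of $G_x$, the lift $V\times J\to\fB(F)$ through $[F,1]$
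  is equivariant if $V$ and $J$ are small enough.  So $E$ has the form
  \eqref{model} there, for continuous functions
  $t_e\colon V\times J\to\C$.

  The number of vanishing $t_e$ is constant on each $\{y\}\times J$.
  Since nonvanishing is an open condition, the set of vanishing $t_e$
  is locally constant there, hence constant.  Write $t=t_e(y,s_0)$ and
  $t'=t_e(y,s)$.  We define a homeomorphism $N_t\to N_{t'}$ as
  follows.  If $t=0$ then $t'=0$, and we take the identity.  Otherwise
  let $a=a_e(y,s)$ be the branch of $\arg(t'/t)$ that is continuous in
  $s$ and vanishes at $s_0$.  It is continuous in $(y,s)$ where it is
  defined, though it need not be bounded.  A point of $N_t$ is
  determined by $\arg z$ and
  \[
  r=\frac{|z|-|w|}{1-|t|}\in[-1,1].
  \]
  Let $\lambda\colon\R\to[0,1]$ be $1$ on $(-\infty,-1]$, $0$ on
  $[1,\infty)$, and affine in between.  Our map preserves $r$ and is
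  given on arguments by
  \[
  \arg z\mapsto\arg z+\lambda(r/|t|)\,a,\qquad
  \arg w\mapsto\arg w+\bigl(1-\lambda(r/|t|)\bigr)a.
  \]
  It preserves $z$ on the boundary circle $|z|=1$ and $w$ on the
  circle $|w|=1$, so it extends by the identity of $F_0$.  It is
  compatible with rotations, with conjugation and, since
  $\lambda(-v)=1-\lambda(v)$, with the exchange of $z$ and $w$.  Hence
  it is equivariant.

  Continuity has to be checked only where $t=0$.  The moduli of the
  two coordinates of the image are continuous functions of $r$ and
  $|t'|$.  Near a point with $t=0$ and $r>0$, the map does not change
  $\arg z$, and the second coordinate tends to $0$.  The case $r<0$ is
  symmetric.  At the node both coordinates tend to $0$.  The same
  reasoning applies to the inverse map.

  It remains to globalize, which is done as for fiber bundles.
  Concatenating finitely many local trivializations, we find that each
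  orbit has an invariant neighborhood $W$ such that $E$ is
  equivariantly trivial in the interval direction over $W\times[0,1]$.
  Since $X/G$ is paracompact, there are invariant functions
  $u_i\colon X\to[0,1]$ with $\max_iu_i=1$, whose supports are locally
  finite and lie in such sets $W$.  The trivializations cover each map
  \[
  (x,s)\mapsto\bigl(x,\min(s,1-u_i(x))\bigr)
  \]
  by an equivariant map $E\to E$ which exhibits $E$ as its own
  pullback and is the identity over the fixed points.  Compose these
  maps in some total order.  The composite is locally finite, covers
  $(x,s)\mapsto(x,0)$, and gives the required homeomorphism.
\end{proof}

\section{Stratifications and fixed points}

We now prove Theorem \ref{fixed}.  Let $G$ be finite, and put
$\cC=\CL^G$.  An object of $\cC$ is a stable surface $S$ with a
homomorphism $G\to\Aut_{\CL^\pm}(S)$, and an object of $\bMG$ over $X$
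is a $G$-family for the trivial action on $X$.  We fix a locally
closed union of strata and let all symbols refer to the part lying
over it.  Every construction below is compatible with inclusions of
such unions.  We may stratify by the number of nodes, since the strata
of given topological type are open and closed in the resulting loci.

For $S\in\cC$, let $\fB^G(S)\subset\fB(S)$ be the fixed set.  A point
$[F,\phi]$ is fixed exactly when $F$ has a $G$-action making $\phi$
equivariant, and this action is unique.  By \eqref{equiv} and (B3),
equivariant markings propagate to equivariant markings of nearby
fibers.  So the maps $\fB^G(S)\to\bMG$ form an \'etale atlas, and the
fiber of $\fB^G(S)$ over $F$ is $\Hom_{\cC}(F,S)$.

In the plumbing coordinates of Section \ref{trivial-section}, $G$ acts
linearly and the strata are defined by the vanishing of the $t_e$.
Thus $\fB^G(S)$ is locally the product of a ball and a semialgebraic
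cone, with strata invariant under scaling.  In particular it is
metrizable, finite-dimensional, locally of singular shape, and
conically stratified.  For a space $Y$ with these properties, Lurie's
theorem \cite[A.9.3, A.9.4]{HA} gives
\begin{equation}\label{exodromy}
  \Cons(Y)\simeq\Fun(\Exit(Y),\cS),\qquad|\Exit(Y)|\simeq Y,
\end{equation}
naturally for stratified maps \cite{PT}.  To recall the definition of
$\Exit(Y)$, put $m(t)=\max\{i:t_i>0\}$ for $t\in\Delta^k$.  A
$k$-simplex of $\Exit(Y)$ is a map $u\colon\Delta^k\to Y$ such that
the stratum of $u(t)$ depends only on $m(t)$.

\begin{lemma}\label{chart}
  There is an equivalence $\Exit(\fB^G(S))\simeq(\cC/S)^{\op}$ of
  $\infty$-categories, natural in $S$ and $G$.  In particular
  $\fB^G(S)$ is weakly contractible.
\end{lemma}
\begin{proof}
  A chain $S_k\to\cdots\to S_0$ in $\cC$ defines a $G$-monodromy over
  $\Delta^k$.  Its surface at $t$ is $S_{m(t)}$, and $c_{t't}$ is the
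  composite $S_{m(t')}\to S_{m(t)}$; note that $m(t')\geq m(t)$ for
  $t'$ near $t$.  This construction commutes with simplicial
  operators.  Let $R(S)$ be the simplicial set whose $k$-simplices are
  chains $S_k\to\cdots\to S_0\to S$ together with an equivariant
  realization $f$ of this monodromy.  There are natural maps
  \[
  N(\cC/S)^{\op}\longleftarrow R(S)\longrightarrow\Exit(\fB^G(S)),
  \]
  the second of which pushes $f(t)$ forward along $S_{m(t)}\to S$.
  The first is a trivial Kan fibration, by Theorem \ref{main}(2) for
  the pairs $(\Delta^k,\partial\Delta^k)$.

  For the second, let $u$ be a $k$-simplex of $\Exit(\fB^G(S))$ and
  let $E$ be the family that it defines.  For $T\in\cC$, the sheaf
  with stalks $\Hom_{\cC}(E_t,T)$ is locally constant on each set
  $\{m=i\}$, because there the $c_{t't}$ are invertible.  A sheaf of
  sets with this property is the same as a diagram
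  $A_0\to\cdots\to A_k$ of its stalks at the vertices $v_i$, and its
  global sections are $A_0$.  This description is natural in $T$.  By
  the Yoneda lemma there are therefore a unique chain
  $E_{v_k}\to\cdots\to E_{v_0}$ and a unique isomorphism from $P_E$ to
  the monodromy of this chain that is the identity at the vertices.
  The markings $E_t\to S$ form a global section, so they are induced
  by the marking at $v_0$.

  Consequently a lift of $u$ to $R(S)$ is the same as a choice, for
  each $i$, of an isomorphism from $E_{v_i}$ to an object of $\cC$.
  In other words, it is the same as a lift of the vertices of $u$.
  Every vertex lifts, so the second map is a trivial Kan fibration as
  well.  Finally, $\cC/S$ has a terminal object.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
  Regard the $\fB^G(S)$ as sheaves on $\bMG$, and form their colimit
  over $\cC$ among sheaves of spaces.  Its stalk at $F$ is
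  $\hocolim_S\Hom_{\cC}(F,S)$, which is contractible.  As the charts
  are finite-dimensional, equivalences are detected on stalks
  \cite[\S\S7.2.1, 7.2.3]{HTT}.  So the colimit is the terminal sheaf.

  Passing to homotopy types preserves such colimits
  \cite[\S\S A.1, A.4]{HA}.  With Lemma \ref{chart} this gives
  \begin{equation}\label{zigzag}
    \Ho(\bMG)\xleftarrow{\ \simeq\ }\hocolim_{S\in\cC}\fB^G(S)
    \xrightarrow{\ \simeq\ }B\cC.
  \end{equation}
  By descent \cite[6.1.3.9]{HTT}, and because constructibility can be
  tested on the charts, we also get
  \[
  \Cons(\bMG)\simeq\lim_S\Cons(\fB^G(S))
  \simeq\lim_S\Fun((\cC/S)^{\op},\cS)\simeq\Fun(\cC^{\op},\cS).
  \]
  The middle equivalence is \eqref{exodromy} and Lemma \ref{chart}.
  The last is descent for presheaves on $\cC$, where the colimit of
  the representable presheaves is terminal.

  Each step commutes with restriction along homomorphisms of groups.
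  For actions preserving the orientation and each marked point,
  \eqref{zigzag} arises by applying $\Fun(G,-)$ to the two projections
  \[
  \bM\longleftarrow\CL\textstyle\int\fB\longrightarrow\CL
  \]
  from the transport category used in \cite{EG}.  So \eqref{global} is
  natural for conjugations too, and is an equivalence of orbispaces.
\end{proof}

\section{The coarse moduli space}

Let $\Orb$ be the $(2,1)$-category of finite groups, injective
homomorphisms and conjugations.  Let $\fX\subset\bM$ be a locally
closed union of strata, with coarse space $|\fX|$, and again restrict
all categories to these strata.  Write
\[
\fX[G]\subset\Map(BG,\fX),\qquad\CL[G]\subset\Fun(G,\CL)
\]
for the parts where $G$ acts faithfully.

If $\alpha\colon S\to T$ is equivariant, then the actions on $S$ and
$T$ have the same kernel.  One inclusion follows from (C2), and the
other holds because the stabilizer of $\alpha$ in $\Aut(S)$ is
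torsion-free.  Moreover, a curve automorphism with trivial mapping
class is the identity.  So the faithful parts are unions of
components, and \eqref{global} restricts to
$\Ho(\fX[G])\simeq B\CL[G]$.

The next lemma is a general fact about orbifolds (compare \cite{GH}).

\begin{lemma}\label{orbit-space}
  The map $\hocolim_{G\in\Orb^{\op}}\Ho(\fX[G])\to|\fX|$ is an
  equivalence.
\end{lemma}
\begin{proof}
  By the plumbing model, $|\fX|$ has a basis of open sets $V=D/K$ over
  which $\fX$ is $[D/K]$, with $K$ finite and $D$ equivariantly
  contractible.  The basic sets containing a given point form a
  cofiltered poset, which is contractible.  Arguing on stalks as in
  the proof of Theorem \ref{fixed}, we see that both sides are the
  homotopy colimits of their restrictions to these $V$.  Over $V$ the
  stack $\fX[G]$ is the quotient by $K$ of $\coprod_iD^{i(G)}$, where
  $i$ runs over the injections $G\to K$.  Its homotopy type is
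  $\Map_{\Orb}(G,K)$.  The homotopy colimit of a representable functor
  is contractible, and so is $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}]
  By Lemma \ref{orbit-space}, $|\fX|\simeq\hocolim_GB\CL[G]$.  This
  homotopy colimit is the classifying space of the Grothendieck
  construction \cite[\S3.3.4]{HTT}, which is the following
  $(2,1)$-category.  Its objects are surfaces with a faithful action
  of a finite group, or equivalently pairs $(S,H)$.  A morphism
  $(S,H)\to(T,K)$ is an injection $i\colon H\to K$ together with an
  $i$-equivariant morphism $\alpha\colon S\to T$.  The $2$-morphisms
  come from the action of $K$ by
  $k\cdot(i,\alpha)=(kik^{-1},k\alpha)$.

  By (C2) this action is free, and $i$ is determined by $\alpha$.
  Conversely, any $\alpha$ with $\alpha H\subset K\alpha$ determines a
  homomorphism $i$, which is injective by the remark on kernels above.
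  So the Grothendieck construction is equivalent to $\cO_{g,n}$.  The
  term $G=1$ gives the projection $\Ho(\fX)\to|\fX|$ on one side and
  the inclusion of $\CL$ on the other.  Since $|\fX|$ is triangulable,
  the weak equivalence obtained is a homotopy equivalence.

  We turn to the primes, with $\fX=\bM$.  If no stable curve of type
  $(g,n)$ has an automorphism of order $p$, then $\Ho([D/K])\to D/K$
  is a mod $p$ homology equivalence for each basic set above.  Hence
  so is $\Ho(\bM)\to\cM$.  In genus $0$ there are no automorphisms.
  In higher genus, forgetting marked points is injective on
  automorphism groups.  For $g=1$ this reduces us to one-pointed
  curves, where $p\leq3$.  For $g\geq2$ it reduces us to unpointed
  curves $F$.  Then $\Aut(F)$ acts faithfully on $\mathrm{Pic}^0(F)$
  \cite[Theorem 1.13]{DM}, and thus on the lattice $H^1(F;\Z)$ of rank
  at most $2g$.  An element of order $p$ forces $p-1\leq2g$.

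  Conversely, suppose that $g\geq1$ and $p\leq2g+1$.  For odd $p$, let
  $C$ be the curve $y^2=x^p-1$, of genus $g'=(p-1)/2$, with $\Z/p$
  acting on $x$.  For $p=2$, let $C$ be an elliptic curve with its
  involution, and put $g'=1$.  In both cases the action has a fixed
  point and a rational quotient.  If $g'=g$ and $n\leq1$, let $F=C$,
  with the fixed point marked if $n=1$.  Otherwise form $F$ by
  attaching a stable curve of type $(g-g',n+1)$, with trivial action,
  at the fixed point.

  The group $\Z/p$ acts nontrivially on $H^0(F,\omega_F)$.  So the
  total Chern class of the Hodge bundle restricts on $B\Z/p$ to a
  product $\prod_j(1+a_jx)$ in
  $\mathbb{F}_p[x]\subset H^*(B\Z/p;\mathbb{F}_p)$, with $x$ of degree
  $2$ and some $a_j\neq0$.  Its leading term is not nilpotent.  Hence
  $H^*(\Ho(\bM);\mathbb{F}_p)$ is nonzero in infinitely many degrees,
  whereas $\cM$ is finite-dimensional.
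\end{proof}

\end{document}
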